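\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{theo}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\sfM}{{\sf M}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\pr}{pr}
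\DeclareMathOperator{\DM}{DM}

\begin{document}

\title[Universality at wild primes]
{Gauss-Manin connections for arrangements \\ Universality at wild primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32S22, 14D05, 14F20, 14C15, 33C70}
\keywords{hyperplane arrangement, local system, Gauss-Manin connection, nearby cycles, motive}

\begin{abstract}
Fix a rational number $\la$ and a prime $p$ dividing its denominator.
We prove that every irreducible $\ell$-adic local system of geometric
origin in characteristic $p$ occurs, up to a Tate twist, in the
reduction at $p$ of the Gauss-Manin local system of a family of general
position arrangements. All the weights equal $\la$, and the hyperplanes
move by parallel translation. We also prove that the reductions of the
motives of these arrangements generate the triangulated category of
motives in characteristic $p$.
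\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Let $\A$ be an arrangement of $n$ hyperplanes in $\C^m$, with
complement $\sfM$. Weights $\la_1,\dots,\la_n$ attached to the
hyperplanes define a rank one local system $\LL$ on $\sfM$. As $\A$
moves within its combinatorial type, the groups $H^q(\sfM;\LL)$ form
local systems on the parameter space. The associated Gauss-Manin
connections are the differential equations of the Aomoto-Gelfand
hypergeometric integrals \cite{AK}. They supply solutions of the
Knizhnik-Zamolodchikov equations \cite{SV}, and for equal rational
weights they govern the cohomology of Milnor fibers.

For nonresonant weights these connections are known explicitly. The
general position case is due to Aomoto and Kita \cite{AK}, and further
types were treated by Terao \cite{T}. Cohen and Orlik \cite{CO} then
derived the connection matrices of every combinatorial type from the
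Aomoto-Kita matrices. Thus the general position system is universal
among arrangements. It is natural to ask how much of the rest of
algebraic geometry it contains.

Katz \cite[Ch.~8]{Ka} showed that every irreducible rigid local system
on a punctured line, with quasi-unipotent local monodromy, comes from a
family of arrangements. There are also universality theorems for the
parameter spaces, beginning with that of Mn\"ev \cite{Mn}, see also
\cite{BB,Va}. The latter do not concern the cohomology of the fibers,
which for trivial weights is of Tate type. In this paper we prove a
universality theorem for the Gauss-Manin local systems themselves. It
holds at every prime $p$ that divides the denominator of the weights.

Here is the setting. Let $K$ be a finite extension of $\Q_p$, with
residue field $k_K$, and consider hyperplanes over $K$ whose constant
terms depend linearly on parameters $y=(y_1,\dots,y_r)$. For rational
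weights, the Gauss-Manin local system has an $\ell$-adic form $\bH$,
$\ell\ne p$, which is a representation of the absolute Galois group
$G_{K(y)}$. A decomposition group $D\subset G_{K(y)}$ of the Gauss
valuation maps onto $G_{k_K(y)}$. We say that a representation of
$G_{k_K(y)}$ \emph{occurs in the reduction} of $\bH$ if its pullback to
$D$ is a subquotient of $\bH|_D$. These notions are set out in Section
\ref{sec:prelim}.

In Section \ref{sec:sums}, we realize an arbitrary irreducible
representation of geometric origin in the interior cohomology of an
Artin-Schreier sheaf $\LL_\psi(f)$. This uses Dwork's device of an
auxiliary variable \cite{Dw}. In Section \ref{sec:products}, we show
that a purely inseparable substitution, which does not affect
cohomology, turns $f$ into a sum of powers of linear forms. It follows
that $1+(\zeta_p-1)^pf$ is $p$-adically close to the defining
polynomial of an arrangement.

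In Section \ref{sec:degen}, we show that the local system $\LL$ on this
arrangement degenerates to $\LL_\psi(f)$. The degeneration of Kummer
covers to Artin-Schreier covers is classical \cite{SOS}. It was applied
to Fermat curves by Coleman and McCallum \cite{CM}. The closest earlier
work known to us is that of Terasoma \cite{Te2}, which relates wild
ramification to confluent hypergeometric functions; for confluence over
$\C$, see \cite{KHT}. Our contribution is that, for one fixed weight,
this degeneration already produces everything of geometric origin. The
following result is proved in Section \ref{sec:GM}.

\begin{theo}
Let $\la$ be a rational number whose denominator is divisible by $p$,
and let $k$ be a finite field of characteristic $p$. Let $V$ be an
irreducible constituent of the compactly supported $\ell$-adic
cohomology of any variety over $k(y_1,\dots,y_r)$. Then there is a
family of general position arrangements, defined over a number field
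and depending on $y$ by parallel translation, such that the weights
$(\la,\dots,\la)$ are nonresonant and, after a finite extension of $k$,
a Tate twist of $V$ occurs in the reduction of the Gauss-Manin local
system at a prime over $p$.
\end{theo}

By the work of L.~Lafforgue \cite{Laf}, this covers, up to a constant
twist, every geometrically irreducible local system on a punctured line
over $k$, however wild. Line arrangements suffice for all those with
finite monodromy. In Section \ref{sec:motives}, we prove a motivic
version: the reductions of the motives of general position arrangements
generate the triangulated category of motives over any algebraically
closed field of characteristic $p$. As a consequence, the Schur
finiteness conjecture for all motives over such a field would follow
from the case of smooth complex complete intersections of diagonal
hypersurfaces of degree $p$. Examples appear in Section
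\ref{sec:examples}.

The theorem is local at $p$, and the family depends on $p$. We do not
decide whether every Picard-Fuchs system over $\C$ is built from
subquotients of Gauss-Manin connections of arrangements.

\section{Preliminary Results}
\label{sec:prelim}
Fix distinct primes $p$ and $\ell$, and a rational number $\la$ with
denominator $N$ divisible by $p$. Let $k$ be a field of characteristic
$p$ that is finite or algebraically closed. The letter $K$ denotes a
finite extension of the fraction field of the Witt ring $W(k)$ that
contains the $N$-th roots of unity. Write $\cO$ for its valuation ring,
$\pi$ for a uniformizer, and $k_K$ for its residue field. Let
$\tau=\zeta_p-1$, where $\zeta_p\in K$ is a primitive $p$-th root of
unity. Then
\begin{equation}\label{eq:tau}
p/\tau^{p-1}\equiv -1 \pmod{\tau}.
\end{equation}
Let $y=(y_1,\dots,y_r)$, where $r\ge0$, and let $F=k(y)$.

A variety is a separated scheme of finite type over a field. Its
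cohomology is taken over an algebraic closure, with coefficients in
$\Ql$ unless a sheaf is indicated, and is regarded as a Galois
representation. The \emph{interior cohomology} $H^q_!$ is the image of
the map $H^q_c\to H^q$ that forgets supports. A \emph{constituent} is an
irreducible subquotient. An irreducible representation $V$ of $G_F$ is
\emph{geometric} if some Tate twist of $V$ is a constituent of
$H^*_c(Y)$ for a variety $Y$ over $F$. The least possible dimension of
$Y$ is the \emph{level} of $V$.

Let $u=(u_1,\dots,u_m)$. A \emph{linear family} over $K$ is a list
$\alpha_1,\dots,\alpha_n\in K[u,y]$ of polynomials of total degree at
most one. It defines an arrangement $\A_y$ in the space of the
variables $u$, whose hyperplanes are translated as $y$ varies. Call the
family \emph{general} if $n>m$ and, at $y=0$, the $n$ hyperplanes and
the hyperplane at infinity are in general position. The same then holds
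for all $y$ outside a finite union of hyperplanes.

Let $Q=\alpha_1\cdots\alpha_n$, and let $\sfM\subset\bA^m_{K(y)}$ be
the complement of $Q=0$. Fix an injective character
$\chi:\mu_N\to\Ql^{\,*}$, and let $\LL$ be the rank one sheaf on $\sfM$
associated to $\chi$ and the torsor $z^N=Q$. Set
\[
\bH=H^m(\sfM;\LL).
\]
If $k$ is finite, embed $K$ and $\Ql$ in $\C$. For a suitable $\chi$,
the comparison theorem identifies $\bH$ with the Gauss-Manin local
system of the family $\A_y$ for the weights $(\la,\dots,\la)$. Our
arguments apply to every injective $\chi$.

\begin{prop}\label{prop:nonres}
For a general linear family with $N\nmid n$, the map
$H^q_c(\sfM;\LL)\to H^q(\sfM;\LL)$ is an isomorphism. These groups
vanish for $q\ne m$, and $\dim\bH=\binom{n-1}{m}$.
\end{prop}
\begin{proof}
The complement of $j:\sfM\to\bP^m$ has normal crossings. The monodromy
of $\LL$ is nontrivial about each component, including the hyperplane
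at infinity, whose weight is $-n\la\notin\Z$. Hence $j_!\LL=Rj_*\LL$.
The remaining assertions follow from Artin vanishing, duality, and the
Euler characteristic of $\sfM$.
\end{proof}

Let $R$ be the henselization of the discrete valuation ring
$\cO[y]_{(\pi)}$. Its residue field is $k_K(y)$. The absolute Galois
group of its fraction field is the group $D$ of the introduction. We
use two standard theorems.

\begin{thm}[{\cite[Exp.~XIII]{SGA7}}]\label{thm:nearby}
On schemes of finite type over $R$, the nearby cycles functor $R\Psi$
commutes with \'etale pullback and proper direct image, compatibly with
the action of $D$. If $\FF$ is a lisse sheaf on a smooth $R$-scheme,
then $R\Psi$ of its generic fiber is its special fiber, with trivial
action of inertia.
\end{thm}

For a nontrivial character $\psi$ of $\mathbb F_p$ and a function $f$ in
characteristic $p$, let $\LL_\psi(f)$ be the rank one sheaf associated
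to $\psi$ and the torsor $w^p-w=f$.

\begin{thm}[{\cite{KL}, \cite[1.2.2.2, 1.3.1.1]{Lau}}]\label{thm:fourier}
Let $\pr:\bA^c\times\bA^c\to\bA^c$ be the projection $(v,t)\mapsto t$.
The map
\[
R\pr_!\LL_\psi(v\cdot t)\longrightarrow R\pr_*\LL_\psi(v\cdot t)
\]
is an isomorphism. Both sides are supported at $t=0$, with stalk
$\Ql(-c)[-2c]$.
\end{thm}

\section{Exponential Sums}
\label{sec:sums}
In this section we work in characteristic $p$. Our aim is to place a
given geometric representation in the interior cohomology of an open
subset of affine space.

\begin{lem}\label{lem:boundary}
Let $Y$ be a smooth irreducible affine variety of dimension $d$ over a
perfect field. Up to a Tate twist, each constituent of the kernel of
$H^q_c(Y)\to H^q(Y)$ occurs in $H^*_c$ of a variety of dimension less
than $d$.
\end{lem}
\begin{proof}
By de Jong's theorem \cite[Thm.~4.1]{dJ}, there are a smooth irreducible
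projective variety $Z$, a strict normal crossing divisor $E\subset Z$,
and a proper, surjective, generically finite map
$Z^\circ=Z\setminus E\to Y$. The trace shows that the constant sheaf on
$Y$ is a direct summand of the derived direct image of the constant
sheaf on $Z^\circ$. So it is enough to treat $Z^\circ$. The map in
question is then the composite
\[
H^q_c(Z^\circ)\longrightarrow H^q(Z)\longrightarrow H^q(Z^\circ).
\]
The kernels of the two arrows are quotients of $H^{q-1}(E)$ and
$H^q_E(Z)$. By purity, the last group is an iterated extension of
subquotients of groups $H^*(E_I)(-|I|)$, where $E_I$ is an intersection
of $|I|\ge1$ components of $E$.
\end{proof}

Call a polynomial in $k[u,y]$ \emph{admissible} if it has no constant
term and each of its monomials involves at most one of the variables
$y_1,\dots,y_r$.

\begin{prop}\label{prop:sum}
Let $V$ be a geometric representation of $G_F$ of level $d$. Set
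$c=\max(r,1)$ and $m=d+2c$. There are an admissible polynomial
$f_0\in k[u_1,\dots,u_m,y]$ and an open set $U_0\subset\bA^m_F$ such
that, for every nontrivial $\psi$, a Tate twist of $V$ is a constituent
of $H^m_!(U_0;\LL_\psi(f_0))$.
\end{prop}
\begin{proof}
Let $F'$ be the perfect closure of $F$, so that $G_{F'}=G_F$. The
automorphism $a\mapsto a^{p^e}$ of $\overline F$ commutes with $G_F$.
Therefore raising the coefficients of the equations of an $F'$-variety
to the power $p^e$ does not change the representations $H^*_c$ and
$H^*$, or the map between them. For large $e$ the new variety is
defined over $F$. In particular, the level of $V$ is the same over $F'$
as over $F$.

After twisting $V$, choose a variety of dimension $d$ over $F'$ whose
compactly supported cohomology contains $V$ as a constituent. By the
minimality of $d$, this property survives the removal of a closed
subset of smaller dimension. So we may assume that the variety is
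integral, and shrink it at will. A separating transcendence basis and a
primitive element bring it to the form
\begin{equation}\label{eq:Y}
Y=\{x=(x_0,\dots,x_d)\mid g(x)=0,\ h(x)\ne0\},
\qquad \partial g/\partial x_0 \text{ invertible on } Y.
\end{equation}
By Lemma \ref{lem:boundary} and the minimality of $d$, the
representation $V$ is a constituent of $H^q_!(Y)$ for some $q$. Since
$Y$ is smooth and affine, $q=d$. By the first paragraph, we may take
$g,h\in F[x]$. After clearing denominators, $g\in k[x,y]$.

Introduce variables $t_2,\dots,t_r$, and let $\tilde g$ be obtained from
$g$ by replacing $y_i$ with $t_i$ for $i\ge2$. If $r\le1$, there are no
new variables and $\tilde g=g$. Consider the $F$-morphism
\[
\Phi=(\tilde g,\ t_2-y_2,\dots,t_r-y_r):\bA^{d+c}_F\longrightarrow\bA^c_F .
\]
It is smooth on the open set $B$ where
$h\cdot\partial\tilde g/\partial x_0\ne0$, and
$B\cap\Phi^{-1}(0)\cong Y$. Let $v=(v_1,\dots,v_c)$ be further
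variables, and set
\[
u=(x,t,v),\qquad f_0=v\cdot\Phi,\qquad U_0=B\times\bA^c .
\]
Then $f_0$ is admissible.

Pull back Theorem \ref{thm:fourier} along the smooth map $\Phi|_B$,
using proper and smooth base change. The two direct images of
$\LL_\psi(f_0)$ under $U_0\to B$ are then identified by forgetting
supports, and both equal the constant complex $\Ql(-c)[-2c]$ on $Y$.
Hence
\begin{equation}\label{eq:dwork}
H^m_!(U_0;\LL_\psi(f_0))\cong H^d_!(Y)(-c),
\end{equation}
and the result follows.
\end{proof}

\section{Products of Linear Forms}
\label{sec:products}
Call a polynomial a \emph{power sum} if it is a linear combination of
positive powers of linear forms. In characteristic zero, every
polynomial without constant term is a power sum. In characteristic $p$
this fails, for instance for $u_1\cdots u_p$. The next lemma removes
this obstacle.

\begin{lem}\label{lem:waring}
Let $f_0\in k[u,y]$ be admissible, and let $P$ be a power of $p$ greater
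than $\deg f_0$. Then
\[
f(u,y)=f_0\bigl(u_1^{P},u_2^{P^2},\dots,u_m^{P^m},y\bigr)
\]
is a power sum in the variables $(u,y)$ over a finite extension of $k$.
\end{lem}
\begin{proof}
Write $\xi=(u,y)$. The nonzero exponents of a monomial $\xi^{a}$ of $f$
are among $b_0,b_1P,\dots,b_mP^m$, where $0\le b_i<P$ and $b_0$ is the
exponent of the one variable $y_j$ that may be present. No carries
occur when these numbers are added in base $p$. So the multinomial
coefficient $\binom{e}{a}$, where $e=\deg\xi^a\ge1$, is prime to $p$.

Enlarge $k$ so that it has more than $\deg f$ elements. Let $\theta$ be
a linear functional on the forms of degree $e$ that vanishes on all
$e$-th powers of linear forms. Then the polynomial
\[
\gamma\longmapsto\theta\bigl((\gamma\cdot\xi)^e\bigr)
=\sum_{|a'|=e}\binom{e}{a'}\,\theta(\xi^{a'})\,\gamma^{a'}
\]
vanishes on $k^{m+r}$. Its degree is less than $|k|$, so it is zero, and
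$\theta(\xi^a)=0$. Thus $\xi^a$ lies in the span of the $e$-th powers.
\end{proof}

\begin{prop}\label{prop:approx}
Let $f\in k[u,y]$ be a power sum. There are a field $K$, a general
linear family $\alpha_1,\dots,\alpha_n\in\cO[u,y]$ with
$n\equiv-1\pmod N$, and a lift $\tilde f\in\cO[u,y]$ of $f$, such that
\begin{equation}\label{eq:approx}
Q\equiv Q_0^{N/p}\pmod{N^2\pi},\qquad\text{where } Q_0=1+\tau^p\tilde f .
\end{equation}
If $k$ is finite, the coefficients of the $\alpha_i$ may be taken
algebraic over $\Q$.
\end{prop}
\begin{proof}
Write $f$ as the reduction of $\sum_s c_sL_s^{e_s}$, where the $c_s$ are
units of $W(k)$, the $L_s$ are linear forms over $W(k)$, and $e_s\ge1$.
Define
\[
Q_0=\prod_s\bigl(1+\tau^pc_sL_s^{e_s}\bigr).
\]
The cross terms are divisible by $\tau^{2p}$, so $Q_0=1+\tau^p\tilde f$
for a lift $\tilde f$ of $f$.

Choose $K$ so that each polynomial $1+\tau^pc_sT^{e_s}$ splits into
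factors $1+aT$. Here $a^{e_s}=\pm\tau^pc_s$, so $a\in\pi\cO$.
Consequently $Q_0^{N/p}=\beta_1\cdots\beta_n$, with
$\beta_i\in\cO[u,y]$ of degree at most one. By appending factors equal
to $1$, we arrange that $n>m$ and $n\equiv-1\pmod N$.

Any polynomials $\alpha_i$ of degree at most one with
$\alpha_i\equiv\beta_i\pmod{N^2\pi}$ satisfy \eqref{eq:approx}. These
congruences define a nonempty $p$-adically open set of coefficients. The
family is general when finitely many nonzero polynomials in the
coefficients do not vanish, and this holds on a dense open subset. If
$k$ is finite, the numbers algebraic over $\Q$ are dense in $K$, which
gives the last assertion.
\end{proof}

\section{Degeneration of the Local System}
\label{sec:degen}
Fix a general linear family over $\cO$ with $N\nmid n$ that satisfies
\eqref{eq:approx}, and let $f$ be the reduction of $\tilde f$. Let
$\cU\subset\bA^m_R$ be the open set where $QQ_0$ is invertible. Both
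polynomials are congruent to $1$ modulo $\pi$, so $\cU$ contains the
whole special fiber $\bA^m_{k_K(y)}$. Its generic fiber is contained in
$\sfM$. The first lemma is the classical degeneration of \cite{SOS}.

\begin{lem}\label{lem:KAS}
There is a finite \'etale $\Z/p$-torsor $\cW\to\cU$ with generic fiber
$z^p=Q_0$ and special fiber $w^p-w=f$.
\end{lem}
\begin{proof}
The substitution $z=1+\tau w$ turns $z^p=Q_0$ into
\[
\tau^{-p}\bigl((1+\tau w)^p-1\bigr)=\tilde f .
\]
By \eqref{eq:tau}, the left side is a monic polynomial over $\cO$ with
reduction $w^p-w$. Let $\cW$ be the finite flat $\cU$-scheme defined by
this equation. The automorphism $z\mapsto\zeta_pz$ becomes
$w\mapsto\zeta_pw+1$, which reduces to $w\mapsto w+1$. So $\Z/p$ acts
simply transitively on every geometric fiber of $\cW\to\cU$.
\end{proof}

Let $j$ be the inclusion of $\sfM$ in the generic fiber of $\bP^m_R$.

\begin{lem}\label{lem:psi}
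For some nontrivial $\psi$, the restriction of $R\Psi(j_!\LL)$ to the
affine space $\bA^m$ in the special fiber is $\LL_\psi(f)$, with trivial
action of inertia.
\end{lem}
\begin{proof}
On $\cU$ we have $Q=Q_0^{N/p}(1+N^2\pi b)$ for a regular function $b$.
The polynomial
\[
S(w)=\frac{(1+N\pi w)^N-1}{N^2\pi}-b
\]
has coefficients regular on $\cU$, and is congruent to $w-b$ modulo
$\pi$. Hence the scheme $\cU'=\{S=0,\ \partial S/\partial w\ne0\}$ is
\'etale over $\cU$ and has the same special fiber.

On $\cU'$, the unit $1+N^2\pi b$ is an $N$-th power. So on the generic
fiber of $\cU'$, the sheaf $\LL$ is associated to $\chi$ and the torsor
$z^N=Q_0^{N/p}$. Equivalently, it is associated to $z^p=Q_0$ and a
character of $\mu_p$, which is nontrivial because $\chi$ is injective.
By Lemma \ref{lem:KAS}, it extends to a lisse sheaf on the smooth
$R$-scheme $\cU'$, with special fiber $\LL_\psi(f)$ for a nontrivial
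$\psi$. Now apply Theorem \ref{thm:nearby}.
\end{proof}

All the hyperplanes specialize to the hyperplane at infinity, where the
nearby cycles may be complicated. Interior cohomology can be detected
without computing them there.

\begin{thm}\label{thm:interior}
For every open set $U\subset\bA^m_{k_K(y)}$, the representation
$H^m_!(U;\LL_\psi(f))$ occurs in the reduction of $\bH$. If
$H^m_c(U;\LL_\psi(f))\to H^m(U;\LL_\psi(f))$ is an isomorphism, then
this representation is a direct summand of $\bH|_D$.
\end{thm}
\begin{proof}
Let $\FF=R\Psi(j_!\LL)$. Proposition \ref{prop:nonres} and Theorem
\ref{thm:nearby} give
\[
\bH|_D\cong H^m_c(\sfM;\LL)|_D\cong H^m(\bP^m;\FF).
\]
Let $\iota:U\to\bP^m$ be the inclusion. By Lemma \ref{lem:psi}, we have
$\iota^*\FF=\LL_\psi(f)$. So the adjunction maps
$\iota_!\iota^*\FF\to\FF\to R\iota_*\iota^*\FF$ induce $D$-equivariant
maps
\begin{equation}\label{eq:factor}
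H^m_c(U;\LL_\psi(f))\longrightarrow\bH|_D\longrightarrow
H^m(U;\LL_\psi(f)).
\end{equation}
Their composite is the map that forgets supports. Both assertions
follow.
\end{proof}

\section{Gauss-Manin Local Systems}
\label{sec:GM}
We can now prove the theorem of the introduction, with a bound on the
dimension of the arrangements.

\begin{thm}\label{thm:main}
Let $V$ be a geometric representation of $G_{k(y)}$ of level $d$, and
let $m=d+2\max(r,1)$. There are a field $K$ and a general linear family
of $n\equiv-1\pmod N$ hyperplanes in $\bA^m$ over $K$ such that a Tate
twist of $V|_{G_{k_K(y)}}$ occurs in the reduction of $\bH$. If $k$ is
finite, the family may be defined over a number field.
\end{thm}
\begin{proof}
Take $f_0$ and $U_0$ from Proposition \ref{prop:sum}. Let
\[
\varphi:\bA^m_F\to\bA^m_F,\qquad
\varphi(u)=\bigl(u_1^P,\dots,u_m^{P^m}\bigr),
\]
be the substitution of Lemma \ref{lem:waring}, and set
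$f=f_0\circ\varphi$ and $U=\varphi^{-1}(U_0)$. The $F$-morphism
$\varphi$ is finite, surjective and radicial. It therefore induces
$G_F$-equivariant isomorphisms on cohomology with and without supports,
so that
\[
H^m_!(U;\LL_\psi(f))\cong H^m_!(U_0;\LL_\psi(f_0))
\]
for every $\psi$. After a finite extension of $k$, the polynomial $f$ is
a power sum. Proposition \ref{prop:approx} provides a general linear
family satisfying \eqref{eq:approx}. By Theorem \ref{thm:interior}, the
displayed group occurs in the reduction of $\bH$. It has a Tate twist of
$V$ as a subquotient.
\end{proof}

In the following corollaries $k$ is finite, and finite extensions of the
field of constants are understood.

\begin{cor}\label{cor:PF}
Let $Y$ be a smooth proper variety over $K_0(y)$, where $K_0$ is a
number field. For all but finitely many primes $\mathfrak p$ of $K_0$,
the representation $H^q(Y)$ is unramified at the Gauss valuation over
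$\mathfrak p$. For such $\mathfrak p$, and any $\la$ that is not
$\mathfrak p$-integral, each constituent of its restriction to the
decomposition group occurs, up to a Tate twist, in the reduction of the
Gauss-Manin local system of a general linear family with weights
$(\la,\dots,\la)$.
\end{cor}
\begin{proof}
For almost all $\mathfrak p$, the variety $Y$ has a smooth proper model
over the valuation ring. Smooth and proper base change identify
$H^q(Y)$ with the cohomology of the special fiber, whose constituents
are geometric.
\end{proof}

For one parameter, no hypothesis of geometric origin is needed.

\begin{cor}\label{cor:line}
Let $V$ be a geometrically irreducible lisse $\Ql$-sheaf on a dense open
subset of $\bA^1_k$. Then a twist of $V$ by a character of the Galois
group of the constants occurs in the reduction of the Gauss-Manin local
system of a one-parameter general linear family with weights
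$(\la,\dots,\la)$. If $V$ has finite monodromy, one may take a family of
line arrangements.
\end{cor}
\begin{proof}
A constant twist of $V$ has determinant of finite order. Lafforgue
realizes every such irreducible sheaf in the cohomology of a moduli
space of shtukas \cite[Chs.~VI, VII]{Laf}. In our terms, a constant
twist of $V$ is geometric after a finite extension of $k$. So Theorem
\ref{thm:main} applies. If the monodromy is finite, then $V$ occurs in
$H^0$ of a finite $F$-scheme, so $d=0$ and $m=2$.
\end{proof}

\begin{cor}\label{cor:milnor}
Let $a$ be an eigenvalue of the geometric Frobenius on $H^*_c(Y)$, for
any variety $Y$ over $k$. There are a generic central arrangement over a
number field and a field $K$ containing that number field with the
following property. For some integer $i$, every geometric Frobenius
element of $G_K$ has the eigenvalue $(a|k|^i)^{[k_K:k]}$ on the
cohomology of the Milnor fiber.
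\end{cor}
\begin{proof}
Apply Theorem \ref{thm:main} with $r=0$. The Milnor fiber of the cone
over $\A$ is the cover $z^{n+1}Q=1$ of $\sfM$. Since $N$ divides $n+1$,
its cohomology has $\bH$ as a direct summand.
\end{proof}

\begin{rem}
Theorem \ref{thm:main} cannot be extended to a larger class of
irreducible representations. The space $\bH$ is a summand of the
cohomology of a smooth projective Kummer cover. Semistable alteration
\cite{dJ} and the weight spectral sequence \cite{RZ} show that each
unramified constituent of $\bH|_D$ is geometric.
\end{rem}

\section{Motives}
\label{sec:motives}
In this section $k$ is algebraically closed, $r=0$, and $N=p$. Let
$\DM(S)$ be the category of constructible \'etale motives over $S$ with
coefficients in $\Q(\zeta_p)$. For a variety $Y$ with structure map $a$,
write $h(Y)=a_*\one$ and $h_c(Y)=a_!\one$, and similarly with
coefficients.

We use the following results of Ayoub \cite{Ay2}, see also \cite{Pr}.
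The categories $\DM$ carry the six operations and satisfy localization,
purity and duality. They are invariant under finite surjective radicial
maps, and have an $\ell$-adic realization compatible with the six
operations. For schemes of finite type over $\cO$, there is a nearby
cycles functor $\Psi$ that commutes with smooth pullback and proper
direct image. On the base, $\Psi:\DM(K)\to\DM(k)$ is symmetric monoidal
\cite[\S10]{Ay2}.

Let $\A$ be a general position arrangement of $n$ hyperplanes in
$\bA^m_K$. The map $(\alpha_1:\dots:\alpha_n:1)$ embeds $\bP^m$ linearly
in $\bP^n$. Let $X(\A)$ be the inverse image of this subspace under the
map that raises every coordinate to the $p$-th power. This Kummer cover
is a smooth complete intersection of $n-m$ diagonal hypersurfaces of
degree $p$.

\begin{thm}\label{thm:motives}
Let $\cC\subset\DM(k)$ be the smallest triangulated subcategory that is
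closed under direct summands and Tate twists and contains
$\Psi h(X(\A))$ for all $K$ and all general position arrangements $\A$
over $K$. Then $\cC=\DM(k)$.
\end{thm}
\begin{proof}
We first check the motivic form of Theorem \ref{thm:fourier} for $c=1$.
Define the motive $\LL_\psi(f)$ as the $\psi$-summand of the direct image
of $\one$ from the Artin-Schreier cover. The cover $w\mapsto w^p-w$ of
$\bA^1$ induces an isomorphism on $h_c$, so $h_c(\bA^1;\LL_\psi(v))=0$.
Base change and localization then give
$\pr_!\LL_\psi(vt)\cong i_*\one(-1)[-2]$, where $i$ is the inclusion of
$t=0$. Applying duality to the same formula for $\psi^{-1}$ gives
$\pr_*\LL_\psi(vt)\cong i_*\one(-1)[-2]$. The map between these two
objects is therefore a scalar. Its $\ell$-adic realization is nonzero by
Theorem \ref{thm:fourier}, so it is an isomorphism.

The Tate twists of the objects $h_c(Y)$ generate $\DM(k)$. We show that
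$h_c(Y)\in\cC$ by induction on $d=\dim Y$. By localization and
induction, we may assume that $Y$ is irreducible of the form
\eqref{eq:Y}. Consider the map
\[
\rho:h_c(Y)\longrightarrow h(Y).
\]
In the notation of Lemma \ref{lem:boundary}, its cone is a summand of
the cone of the composite $h_c(Z^\circ)\to h(Z)\to h(Z^\circ)$. By
localization and purity, the latter cone is built from twists of $h(E)$
and the $h(E_I)$. So the cone of $\rho$ lies in $\cC$.

Next we show that $\rho$ factors through an object of $\cC$. Construct
$f$, $U$ and $\A$ from $Y$ as in the proof of Theorem \ref{thm:main}. By
the first paragraph and radicial invariance, the derivation of
\eqref{eq:dwork} identifies $\rho(-1)[-2]$ with
\begin{equation}\label{eq:mot}
h_c(U;\LL_\psi(f))\longrightarrow h(U;\LL_\psi(f)).
\end{equation}
Since $N=p$ and $\tau^p$ divides $p^2$, we may change the lift
$\tilde f$ in \eqref{eq:approx} so that $Q_0=Q$. Then the generic fiber
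of $\cU$ is $\sfM$. Let $\LL$ now denote the $\psi$-summand of the direct
image of $\one$ from the cover $z^p=Q$. The scheme $\cW$ of Lemma
\ref{lem:KAS} is smooth over $\cO$ and finite over $\cU$. Hence
$\Psi(j_!\LL)$ restricts to $\LL_\psi(f)$ on $\bA^m_k$. The adjunction
maps used for \eqref{eq:factor} show that \eqref{eq:mot} factors through
$\Psi h_c(\sfM;\LL)$.

The group $\mu_p^n$ acts on $X(\A)$, and the part of $X(\A)$ over $\sfM$
is a torsor. The motive $h_c(\sfM;\LL)$ is the summand of $h_c$ of this
torsor for a character that restricts to the same nontrivial character
on each of the $n$ factors. Since $p\nmid n$, this character is
nontrivial on the inertia group of each of the $n+1$ hyperplanes. The
corresponding summand of $h_c$ of each boundary stratum is therefore
zero. So $h_c(\sfM;\LL)$ is a direct summand of $h(X(\A))$, and
$\Psi h_c(\sfM;\LL)\in\cC$.

In the Verdier quotient $\DM(k)/\cC$, the map $\rho$ is thus both
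invertible and zero. Hence $h_c(Y)\in\cC$.
\end{proof}

A motive is \emph{Schur finite} if it is annihilated by some Schur
functor. All constructible motives over a field are conjectured to have
this property, which is a weak form of the conjecture of Kimura
\cite{Ki} and O'Sullivan. The idea of reducing it to special varieties
by means of nearby cycles is due to Ayoub \cite{Ay1}, who used general
hypersurfaces. Theorem \ref{thm:motives} yields a reduction to
arrangements.

\begin{cor}\label{cor:schur}
Suppose that $h(X(\A))$ is Schur finite for every general position
arrangement $\A$ over $\C$. Then every object of $\DM(k)$ is Schur
finite.
\end{cor}
\begin{proof}
An arrangement over $K$ is defined over a finitely generated subfield,
which embeds in $\C$. Rational Chow groups inject under field extension,
so $h(X(\A))$ is Schur finite over $K$. The symmetric monoidal functor
$\Psi$ preserves this property. Finally, Schur finite motives are closed
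under twists, summands and cones \cite{Gu,Ma}.
\end{proof}

For $p=2$, the hypothesis concerns only smooth intersections of diagonal
quadrics. When the hyperplanes osculate a rational normal curve,
$X(\A)$ is a quotient of a power of a curve \cite{Te1}, and its motive is
Schur finite. We do not prove the hypothesis in general.

\section{Examples}
\label{sec:examples}
In these examples $\la=1/p$.

\subsection{Seven points on a line}
Let $p\ge5$ with $p\ne7$, let $m=r=1$, and take $f=u^3+yu$. Since
$4yu=(u+y)^2-(u-y)^2$, we may use
\[
Q=Q_0=\bigl(1+\tau^pu^3\bigr)
\bigl(1+\tfrac14\tau^p(u+y)^2\bigr)
\bigl(1-\tfrac14\tau^p(u-y)^2\bigr).
\]
This family consists of three fixed and four moving points. The local
system $\bH$ is a restriction of a Lauricella system of rank six. The
sheaf $\LL_\psi(f)$ is wildly ramified at $u=\infty$, so forgetting
supports is an isomorphism on $\bA^1$. By Theorem \ref{thm:interior},
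the Airy sheaf $H^1(\bA^1;\LL_\psi(u^3+yu))$, of rank two, is a direct
summand of $\bH|_D$.

\subsection{A family of elliptic curves}
Let $p\ge5$ with $p\ne29$, and let $C$ be the elliptic curve
$x_0^2=x_1^3+x_1+y$ over $k(y)$. Here $f_0=v(x_0^2-x_1^3-x_1-y)$. This
is a power sum without any substitution, because
\begin{align*}
6vx_0^2&=(v+x_0)^3+(v-x_0)^3-2v^3,\\
16vx_1^3&=\textstyle\sum_{\epsilon^4=1}\epsilon\,(v+\epsilon x_1)^4,\\
4v(x_1+y)&=(v+x_1+y)^2-(v-x_1-y)^2 .
\end{align*}
The polynomial $Q_0$ has $9+16+4=29$ linear factors. A small
perturbation of these factors is a general linear family of $29$ planes
in three-space. By \eqref{eq:dwork} and Theorem \ref{thm:interior}, the
representation $H^1(C)(-1)$ occurs in the reduction of its Gauss-Manin
local system, which has rank $\binom{28}{3}$.

\subsection{The inseparable substitution}
For $p=2$, the monomial $vx$ is not a linear combination of squares of
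linear forms. After the substitution $x\mapsto x^2$, it becomes a power
sum over $\mathbb F_4$:
\[
vx^2=\sum_{\omega\in\mathbb F_4^*}\omega\,(v+\omega x)^3 .
\]
This is the simplest instance of the mechanism of Lemma
\ref{lem:waring}, which lets the single weight $1/2$ reach varieties of
every degree in characteristic two.

\end{document}
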